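# The two-loop fully differential soft function for any number of heavy quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop correlation among three time-like Wilson lines in the soft function that is differential in the total radiated momentum. This colour tripole depends on six invariants. It was the last two-loop ingredient missing for final states with three or more heavy coloured particles, such as $t\bar tt\bar t$ and $t\bar tb\bar b$. We obtain it from two unitarity cuts of the one-loop soft current, written as integrals along geodesics in velocity space. The result consists of classical polylogarithms and three one-fold integrals, which we show to be Goncharov polylogarithms of weight three. Tripoles with light-like lines follow as limits. Together with the known dipoles, this gives the two-loop fully differential soft function for an arbitrary final state at lepton and hadron colliders.

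## 1 Introduction

Final states with several heavy quarks probe the couplings of the top quark and are backgrounds to Higgs measurements. When the accompanying radiation is forced to be soft, their cross sections contain large logarithms. Resummation at N$^3$LL and slicing at NNLO then require a two-loop soft function. The version that retains the total momentum of the radiation is especially useful, because the threshold and transverse-momentum-dependent (TMD) soft functions follow from it.

At two loops this function consists of colour dipoles and tripoles. The light-like dipole is known to three loops [1, 2]. Liu and Monni computed the dipole with two time-like lines [3], and later the complete function for $Q\bar QV$ production at hadron colliders, including its tripoles [4]. The tripole with three light-like lines was obtained in Ref. [5]. Related two-loop results exist for $t\bar t$ production at threshold [6], for transverse momentum [7], and for jettiness [8, 9]. All of these involve at most two heavy partons. For three time-like lines the anomalous dimension is known [10], but to our knowledge the finite part is not.

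We compute that finite part here. The result is Eqs. (4.8) and (4.9). The one-loop soft current that enters is known [11, 12], recently to all orders in $\epsilon$ [13]. We rederive its absorptive part in a form that can be integrated over angles by hand. The separation into Coulomb and rescattering cuts appears for massless partons in Ref. [14]. The description of Wilson lines as points of hyperbolic space was developed in Ref. [15].

Section 2 fixes the notation and Section 3 contains the calculation. Section 4 gives the renormalised result, its limits and its checks, and Section 5 concludes. Two appendices compare our current with the literature and reduce the remaining integrals to polylogarithms.

## 2 Definition of the multi-leg soft function

Consider outgoing heavy partons with velocities $v_i$, $v_i^2=1$, and colour generators $\mathbf T_i$, with $\sum_i\mathbf T_i=0$. Let $O=\prod_iY_{v_i}(0)$ be the product of their Wilson lines, and let $\eta$ be a future-directed unit vector. In the Laplace space of Ref. [3], the soft function is the colour matrix

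$$
\tilde S=\langle0|\,\bar{\mathrm T}[O^\dagger]\,\exp\Big(-\frac{\eta\cdot\hat p}{s\,e^{\gamma_E}}\Big)\,\mathrm T[O]\,|0\rangle ,\qquad L=\ln\frac{2s}{\mu},
\tag{2.1}
$$

where $\hat p$ measures the total soft momentum. We use $d=4-2\epsilon$ and the $\overline{\rm MS}$ coupling $a_s=\alpha_s/4\pi$.

Squared double-soft currents contain only dipoles and the symmetrised product of two single emissions, for any masses [16]. The real–virtual interference contains dipoles and tripoles [11]. Therefore

$$
\ln\tilde S=-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,w_{ij}+a_s^2\sum_{i<j<l}\mathcal T_{ijl}\,F_{ijl}+O(a_s^3),\qquad
\mathcal T_{ijl}=f^{abc}\mathbf T_i^a\mathbf T_j^b\mathbf T_l^c .
\tag{2.2}
$$

Specialising to two lines shows that $C_Fw_{ij}$ is the logarithm of the soft function of Ref. [3]. Our task is to find the totally antisymmetric function $F_{ijl}$.

Colour conservation implies

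$$
\sum_{l\ne i,j}\mathcal T_{ijl}=0 .
\tag{2.3}
$$

Terms of $F_{123}$ that depend on only two of the three lines can thus be dropped.

For a quantity $x_{ab}$ attached to two lines we write $\Delta x=x_{23}-x_{13}$. The symbol $\sum_{\rm cyc}$ denotes the sum over cyclic permutations of $(1,2,3)$. For symmetric $x$ and $y$,

$$
\sum_{\rm cyc}x_{12}\,\Delta y=-\sum_{\rm cyc}y_{12}\,\Delta x .
\tag{2.4}
$$

## 3 Calculation of the two-loop tripole

### 3.1 Angular averages along geodesics

Unit time-like vectors are points of hyperbolic space, at distances $\beta_{ab}=\operatorname{arccosh}(a\cdot b)$. We need four functions of a distance:

$$
\begin{aligned}
r(\beta)&=\beta\coth\beta,\\
n(\beta)&=\int_0^\beta r=\tfrac12\beta^2+\beta\ln(1-e^{-2\beta})-\tfrac12\mathrm{Li}_2(e^{-2\beta})+\tfrac12\zeta_2,\\
m(\beta)&=\int_0^\beta n=\tfrac16\beta^3+\tfrac12\big[\zeta_2\beta-\zeta_3+\beta\,\mathrm{Li}_2(e^{-2\beta})+\mathrm{Li}_3(e^{-2\beta})\big],\\
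g(\beta)&=2\coth\beta\;n(\beta)-\beta^2-\zeta_2 .
\end{aligned}
\tag{3.1}
$$

We extend $n$ as an odd function. We write $r_{ab}=r(\beta_{ab})$, and likewise for the other functions, and set $c_{ab}=\coth\beta_{ab}$. For the pair $(1,2)$ we abbreviate

$$
\beta=\beta_{12},\qquad c=c_{12},\qquad \lambda=\ln(2\sinh\beta),\qquad \delta=\beta-c\lambda .
$$

The geodesic from $v_1$ to $v_2$ is

$$
u(\sigma)=\alpha_1v_1+\alpha_2v_2,\qquad \alpha_1=\frac{\sinh(\beta-\sigma)}{\sinh\beta},\qquad \alpha_2=\frac{\sinh\sigma}{\sinh\beta}.
\tag{3.2}
$$

An index $\sigma$ or $\tau$ refers to a point on it. Unless limits are shown, integrals over $\sigma$ and $\tau$ run from $0$ to $\beta$. For a gluon of momentum $k$ we define

$$
\omega_a=a\cdot k,\quad \phi_a=\ln\omega_a,\quad e_{ab}=\frac{a\cdot b}{\omega_a\omega_b},\quad J_{ab}^\mu=\frac{a^\mu}{\omega_a}-\frac{b^\mu}{\omega_b},\quad t_\sigma=-\partial_\sigma\phi_\sigma .
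$$

If $y$ is the rapidity of $k$ along the geodesic, then $t_\sigma=\tanh(y-\sigma)$.

Let $\langle\cdots\rangle$ be the average over the direction of $k=(1,\hat k)$, divided by $1-2\epsilon$. It is Lorentz invariant for integrands of degree $-2+2\epsilon$ in $k$. The phase space becomes

$$
g_s^2\int\frac{d^{d-1}k}{(2\pi)^{d-1}2k^0}=4a_s\Big(\frac{\mu^2e^{\gamma_E}}4\Big)^{\epsilon}\frac{\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}\int dk^0\,(k^0)^{1-2\epsilon}\langle\cdots\rangle .
\tag{3.3}
$$

Feynman parametrisation is an integral along the geodesic:

$$
\frac1{\omega_1^{1+\nu}\omega_2}=\frac{1+\nu}{\sinh\beta}\int d\sigma\,\frac{\alpha_1^\nu}{\omega_\sigma^{2+\nu}} .
\tag{3.4}
$$

In the rest frame of $u(\sigma)$ one finds $\langle\omega_\sigma^{-2+2\epsilon}\rangle=1/(1-2\epsilon)$. At $\epsilon=0$ one also finds

$$
\langle\omega_p^\nu\,\omega_\sigma^{-2-\nu}\rangle=\frac{\sinh[(1+\nu)\beta_{\sigma p}]}{(1+\nu)\sinh\beta_{\sigma p}} .
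$$

Three formulae follow:

$$
\langle e_{12}\,\omega_1^{2\epsilon}\rangle=c\int d\sigma\,\alpha_1^{-2\epsilon},
\tag{3.5}
$$

$$
\langle e_{12}\,(\omega_\eta/\omega_1)^\nu\rangle\big|_{\epsilon=0}=c\int d\sigma\,\alpha_1^\nu\,\frac{\sinh[(1+\nu)\beta_{\sigma\eta}]}{\sinh\beta_{\sigma\eta}},
\tag{3.6}
$$

$$
\Big\langle e_{12}\prod_p\omega_p^{\nu_p}\Big\rangle=r_{12}+c\sum_p\nu_p\,N(1,2;p)+O(\epsilon^2).
\tag{3.7}
$$

In Eq. (3.7) the exponents are $O(\epsilon)$ and sum to $2\epsilon$. We denote the coefficient of $\nu_p$ by $\langle e_{12}\phi_p\rangle$. The function $N$ is

$$
N(1,2;p)\equiv\int d\sigma\,r_{\sigma p}=\sum_{s_1,s_2=\pm1}n\Big(\frac{\beta+s_1\beta_{1p}+s_2\beta_{2p}}2\Big)-n(\beta).
\tag{3.8}
$$

In particular $N(1,2;1)=n_{12}$. Dilogarithms with these arguments are familiar from massive one-loop integrals [17].

To prove Eq. (3.8), note that both sides vanish at $\beta=0$, and move $v_2$ along the geodesic. Put $x=\beta_{1p}$, $z=\beta_{2p}$ and $A_\pm=\beta\pm z$. The cosine rule and the addition theorem give

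$$
\frac{dA_\pm}{d\beta}=\pm\frac{\cosh A_\pm-\cosh x}{\sinh\beta\sinh z},\qquad
r\Big(\frac{A+x}2\Big)+r\Big(\frac{A-x}2\Big)=\frac{A\sinh A-x\sinh x}{\cosh A-\cosh x}.
$$

The derivative of the sum in Eq. (3.8) is therefore $r(\beta)+r(z)$, as required.

Finally, let $b(\sigma)=\beta_{\sigma3}$. The relation $u(\sigma)=\cosh(\tau-\sigma)\,u(\tau)-\sinh(\tau-\sigma)\,u'(\tau)$ gives the partial fraction

$$
\frac{t_\tau}{\omega_\sigma}=\frac1{\omega_\tau\sinh(\tau-\sigma)}-\frac{\coth(\tau-\sigma)}{\omega_\sigma}.
$$

Hence, at $\epsilon=0$,

$$
\langle e_{\sigma3}\,t_\tau\rangle=\coth(\tau-\sigma)\,(r_{\tau3}-r_{\sigma3})-(bb')(\tau),
\tag{3.9}
$$

$$
\Big\langle\frac{u'(\sigma)\cdot v_3}{\omega_\sigma\omega_3}\,t_\tau\Big\rangle=\coth(\tau-\sigma)\big[(bb')(\tau)-(bb')(\sigma)\big]-r_{\tau3}.
\tag{3.10}
$$

### 3.2 NLO calculation

Squaring the tree current $\sum_i\mathbf T_i^av_i^\mu/\omega_i$ and integrating over the energy gives the bare coefficient of $a_s$:

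$$
S_1=\frac2\epsilon\,e^{-\epsilon(2L+\gamma_E)}\,\Gamma(1-\epsilon)\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\big\langle(2e_{ij}-e_{ii}-e_{jj})\,\omega_\eta^{2\epsilon}\big\rangle .
\tag{3.11}
$$

We define $\mathcal N_{ij}=c_{ij}N(i,j;\eta)$. Equation (3.7) then yields

$$
S_1=\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\Big[\Big(\frac4\epsilon-8L\Big)(r_{ij}-1)+8\mathcal N_{ij}-4r_{i\eta}-4r_{j\eta}\Big]+O(\epsilon).
\tag{3.12}
$$

### 3.3 NNLO calculation

The bare tripole comes from the interference of the tree current with the absorptive part of the one-loop current [11]. We write this part as

$$
2\pi a_s\Big(\frac{\mu^2e^{\gamma_E}}4\Big)^{\epsilon}\,\Gamma(1+\epsilon)\sum_{i<j}f^{abc}\,\mathbf T_i^b\mathbf T_j^c\,\mathcal A_{ij}^\mu .
\tag{3.13}
$$

By unitarity it is a sum of cuts, in which either two heavy partons scatter and radiate, or an emitted gluon rescatters on one heavy parton:

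$$
\mathcal A_{12}=\mathcal C_{12}+\kappa\,(\mathcal R_{12}-\mathcal R_{21}),\qquad
\kappa=\frac{\Gamma(1-\epsilon)}{\Gamma(1+\epsilon)\Gamma(1-2\epsilon)}=1+O(\epsilon^2).
\tag{3.14}
$$

Terms proportional to $k^\mu$ do not contribute and are dropped.

**The Coulomb cut.** The amplitude for radiation in the scattering of two eikonal charges is known from classical Yang–Mills theory [18]. With $\ell_1+\ell_2=k$, the cut is $\frac12g_s^2f^{abc}\mathbf T_1^b\mathbf T_2^c$ times

$$
\int\frac{d^d\ell_1}{(2\pi)^{d-2}}\,\frac{\delta(v_1\cdot\ell_1)\,\delta(v_2\cdot\ell_2)}{\ell_1^2\,\ell_2^2}
\Big[2\omega_1\omega_2J_{12}-\cosh\beta\Big(\ell_1-\ell_2-\frac{\ell_1^2v_1}{\omega_1}+\frac{\ell_2^2v_2}{\omega_2}\Big)\Big].
$$

The delta functions give a factor $1/\sinh\beta$ and leave a transverse integral. The two propagators have masses $\omega_2/\sinh\beta$ and $\omega_1/\sinh\beta$, and the last two terms are tadpoles.

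In the other terms we introduce a Feynman parameter $x$. The combined squared mass is $V^2$, where

$$
V=\frac{x\,\omega_2v_1+(1-x)\,\omega_1v_2}{\sinh\beta}=\frac{\omega_1\omega_2}{\omega_\sigma\sinh\beta}\,u(\sigma),\qquad
\frac{|dx|}{V^2}=\frac{\sinh\beta}{\omega_1\omega_2}\,d\sigma .
$$

Shifting the loop momentum replaces $\ell_1-\ell_2$ by $-2\sqrt{V^2}\,u'(\sigma)$. We obtain

$$
\mathcal C_{12}=2\int d\sigma\,e^{2\epsilon(\lambda+\phi_\sigma-\phi_1-\phi_2)}\Big(J_{12}+c\,\frac{u'(\sigma)}{\omega_\sigma}\Big)
-\frac c\epsilon\,e^{2\epsilon\lambda}\Big(\frac{v_1}{\omega_1^{1+2\epsilon}}-\frac{v_2}{\omega_2^{1+2\epsilon}}\Big).
\tag{3.15}
$$

**The rescattering cut.** Work in the rest frame of $v_1$, with polarisations orthogonal to $v_1$. Line 2 emits a gluon $k'$, which scatters elastically in the Coulomb field of line 1. The cut is $\frac12g_s^2f^{abc}\mathbf T_1^b\mathbf T_2^c$ times

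$$
\int\frac{d^{d-1}k'}{(2\pi)^{d-2}}\,\delta(\omega_1'-\omega_1)\,\frac{\tilde J_{21}(k')}{2k\cdot k'},\qquad
\tilde J_{21}=J_{21}-k'\,\frac{v_1\cdot J_{21}}{\omega_1'} .
\tag{3.16}
$$

This integral equals $2\kappa\,\Gamma(1+\epsilon)(4\pi)^{\epsilon-1}(2\omega_1)^{-2\epsilon}$ times an angular average over $k'$.

We combine $\omega_1'$, $\omega_2'$ and $k\cdot k'$ with Feynman parameters. The average produces a power of $(u(\sigma)+\alpha_0k)^2=1+2\alpha_0\omega_\sigma$, so the $\alpha_0$ integral is elementary. Up to multiples of $v_1$ and $k$,

$$
\Big\langle\frac{\omega_1'^{\,2\epsilon}\,\tilde J_{21}}{k\cdot k'}\Big\rangle=\int d\sigma\,\frac{\alpha_1^{-2\epsilon}}{\omega_\sigma}\Big[\frac{v_2}{\alpha_1\sinh\beta}-c\,u(\sigma)\Big].
$$

Current conservation fixes the multiple of $v_1$. Using $\omega_2/(\alpha_1\omega_\sigma\sinh\beta)=\coth(\beta-\sigma)-t_\sigma$, we find

$$
\mathcal R_{12}=\omega_1^{-2\epsilon}\Big[\frac{J_{12}}\epsilon+2\int d\sigma\,\alpha_1^{-2\epsilon}\big(t_\sigma J_{12}+c\,J_{1\sigma}\big)\Big].
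\tag{3.17}
$$

Equations (3.14), (3.15) and (3.17) are exact in $\epsilon$. They agree with Ref. [12] through $O(\epsilon)$, which is all that we need (Appendix A).

The energy integral now gives the bare tripole:

$$
F_{123}^{\rm bare}=-\frac{4\pi}\epsilon\,e^{-4\epsilon L}\big(1+7\zeta_2\epsilon^2+\dots\big)\sum_{\rm cyc}\Big\langle-\frac{v_3\cdot\mathcal A_{12}}{\omega_3}\,\omega_\eta^{4\epsilon}\Big\rangle .
\tag{3.18}
$$

**Integration of the Coulomb cut.** We combine the tadpoles with the counterterms in Section 4.1. By Eq. (3.7), the first term of Eq. (3.15) contributes to $F_{123}^{\rm bare}$ the cyclic sum of

$$
-\frac{8\pi}\epsilon B_0-16\pi\big[(\lambda-2L)B_0+B_1+2B_\eta\big].
\tag{3.19}
$$

The coefficients are

$$
B_0=\beta\,\Delta r-\tfrac c2\,\Delta\beta^2,\qquad B_\eta=\beta\,\Delta\mathcal N-c\,\Psi,
$$

$$
B_1=\int d\sigma\,\Big\langle\Big(\Delta e-c\,\frac{u'\cdot v_3}{\omega_\sigma\omega_3}\Big)(\phi_\sigma-\phi_1-\phi_2)\Big\rangle,
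$$

where $\Delta\beta^2=\beta_{23}^2-\beta_{13}^2$ and

$$
\Psi=\int d\sigma\,b'(\sigma)\,N(\sigma,3;\eta).
\tag{3.20}
$$

To evaluate $B_1$ we write its logarithm in three equivalent ways:

$$
-\phi_1+\int_\sigma^\beta t_\tau\,d\tau\;=\;-\phi_2-\int_0^\sigma t_\tau\,d\tau\;=\;-\phi_\sigma+\int\operatorname{sgn}(\tau-\sigma)\,t_\tau\,d\tau .
$$

We use the first form with $e_{13}$ and the second with $e_{23}$. By Eq. (3.9), the $\Delta e$ term is

$$
-\tfrac12\beta\,\Delta g-n_{12}\Delta r+\int d\tau\,r_{\tau3}\,(r_{\tau2}-r_{\tau1}).
$$

We use the third form in the remaining term. The $\coth$ part of Eq. (3.10) drops out by antisymmetry in $\sigma\leftrightarrow\tau$, leaving $c\,\Delta m+c\int d\tau\,(2\tau-\beta)\,r_{\tau3}$. Thus

$$
B_1=-\tfrac12\beta\,\Delta g-n_{12}\Delta r+c\,\Delta m-\Omega,
$$

$$
\Omega=\int d\sigma\;r_{\sigma3}\,\big[r(\sigma)-r(\beta-\sigma)+c\,(\beta-2\sigma)\big].
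\tag{3.21}
$$

**Integration of the rescattering cuts.** The pole terms of Eq. (3.17) give

$$
\sum_{\rm cyc}\Delta e\,\big(\omega_1^{-2\epsilon}+\omega_2^{-2\epsilon}\big)=\sum_{\rm cyc}e_{23}\,\big(\omega_2^{-2\epsilon}-\omega_3^{-2\epsilon}\big),
$$

which drops out by Eq. (2.3).

Let $D_{ab}=e_{b3}-e_{a3}$ and $Y_a=(\alpha_a\omega_a)^{-2\epsilon}$. The remaining average in Eq. (3.18) is

$$
\begin{aligned}
&2\int d\sigma\,\Big\langle\big[t_\sigma D_{12}(Y_1-Y_2)+c\,(D_{1\sigma}Y_1+D_{\sigma2}Y_2)\big]\,\omega_\eta^{4\epsilon}\Big\rangle\\
&\qquad=2r_{12}\Delta r+4\epsilon\,\big(2r_{12}\Delta\mathcal N-K_\phi-K_\alpha\big)+O(\epsilon^2).
\end{aligned}
\tag{3.22}
$$

The first term vanishes in the cyclic sum. With $\Lambda=\ln(\alpha_1/\alpha_2)$, the other coefficients are

$$
\begin{aligned}
K_\phi&=\big\langle D_{12}(\phi_1-\phi_2)^2\big\rangle+c\int d\sigma\,\langle D_{1\sigma}\phi_1+D_{\sigma2}\phi_2\rangle,\\
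K_\alpha&=\int d\sigma\,\big\langle\Lambda\,D_{12}\,t_\sigma+c\,(D_{1\sigma}\ln\alpha_1+D_{\sigma2}\ln\alpha_2)\big\rangle .
\end{aligned}
$$

The identity $t_\sigma t_\tau=1-\coth(\tau-\sigma)(t_\sigma-t_\tau)$ implies $(\phi_1-\phi_2)^2=\beta^2-2\int d\sigma\,\Lambda\,t_\sigma$. Equation (3.9) implies

$$
\int d\sigma\,\langle e_{\sigma3}(\phi_1-\phi_2)\rangle=-2\int d\sigma\,\Lambda\,r_{\sigma3}-\tfrac12\beta\,\Delta\beta^2 .
$$

We also have $\int d\sigma\ln\alpha_{1,2}=-n_{12}$. Both coefficients therefore contain the same integral $I=\int d\sigma\,\Lambda\,(\langle D_{12}t_\sigma\rangle+c\,r_{\sigma3})$:

$$
K_\phi=-2I+\beta^2\Delta r+\tfrac12r_{12}\Delta g,\qquad K_\alpha=I-c\,n_{12}\Delta r .
$$

Eliminating $I$ and using Eq. (2.4) gives

$$
\sum_{\rm cyc}(K_\phi+2K_\alpha)=\tfrac32\sum_{\rm cyc}r_{12}\Delta g .
\tag{3.23}
$$

A symmetry supplies a second relation, so that $I$ is never needed. By Eq. (3.16), $\langle J_{13}\cdot\mathcal R_{12}\,\omega_1^{4\epsilon}\rangle$ is proportional to

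$$
\int d\Omega_{\hat k}\,d\Omega_{\hat k'}\,\frac{\tilde J_{31}(k)\cdot\tilde J_{21}(k')}{1-\hat k\cdot\hat k'} .
$$

This is symmetric under $2\leftrightarrow3$. Replacing $J_{13}$ by $-v_3/\omega_3$ changes it by a function of $\beta_{12}$ alone, which is symmetric under $1\leftrightarrow2$. Its total antisymmetrisation is therefore zero.

In other words, the rescattering term vanishes if the energy is measured along the velocity of the scatterer instead of along $\eta$. In Eq. (3.22) this amounts to $Y_a\omega_\eta^{4\epsilon}\to(\omega_a/\alpha_a)^{2\epsilon}$. The substitution removes $\Delta\mathcal N$ and reverses the sign of $K_\phi$. The pole terms average to zero, because $\langle e_{23}\omega_2^{2\epsilon}\rangle=\langle e_{23}\omega_3^{2\epsilon}\rangle$.

It follows that $\sum_{\rm cyc}K_\phi=\sum_{\rm cyc}K_\alpha$, and by Eq. (3.23) each equals $\frac12\sum_{\rm cyc}r_{12}\Delta g$. The rescattering cuts thus contribute the finite amount

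$$
16\pi\sum_{\rm cyc}r_{12}\,(\Delta g-2\Delta\mathcal N).
\tag{3.24}
$$

## 4 Renormalisation and final result

### 4.1 Anomalous dimension and cancellation of the poles

The renormalised function is $Z^\dagger\tilde S_{\rm bare}Z$, where $Z$ collects the infrared poles of the hard amplitude [10, 19]:

$$
Z=1+a_s\frac{\Gamma_0}{2\epsilon}+a_s^2\Big[\frac{\Gamma_0(\Gamma_0-2\beta_0)}{8\epsilon^2}+\frac{\Gamma_1}{4\epsilon}\Big].
\tag{4.1}
$$

Here $\beta_0$ is the first coefficient of the QCD beta function, and $\Gamma_0=\Gamma_R+i\Gamma_I$ with

$$
\Gamma_R=-4\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,(r_{ij}-1),\qquad \Gamma_I=4\pi\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,c_{ij}.
\tag{4.2}
$$

The coefficient of $\mathcal T_{123}$ in $\Gamma_1$ is $-8i\sum_{\rm cyc}g_{12}\Delta r$, evaluated at $\beta_{ij}\to\beta_{ij}-i\pi$ [10].

Expanding $Z^\dagger\tilde S_{\rm bare}Z$ reproduces the form (2.2), with the tripole counterterm

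$$
\frac{i[S_1,\Gamma_I]}{2\epsilon}+\frac{i[\Gamma_R,\Gamma_I]}{4\epsilon^2}+\frac{(\Gamma_1+\Gamma_1^\dagger)_{\rm tri}}{4\epsilon}.
\tag{4.3}
$$

The commutators follow from

$$
i\Big[\sum_{i<j}x_{ij}\mathbf T_i\cdot\mathbf T_j,\;\mathbf T_1\cdot\mathbf T_2\Big]=\sum_{l\neq1,2}\mathcal T_{12l}\,(x_{1l}-x_{2l}).
$$

Define $E_{a3}(\nu)=e^{-\nu L}\langle e_{a3}\,\omega_a^{2\epsilon}(\omega_\eta/\omega_a)^\nu\rangle$. The two commutators and the tadpoles of Eq. (3.15) add up to the cyclic sum of

$$
\frac{4\pi c}{\epsilon^2}\,\Delta\Big[e^{2\epsilon\lambda}(1+7\zeta_2\epsilon^2)\,E(4\epsilon)-(2+\zeta_2\epsilon^2)\,E(2\epsilon)+r\Big].
\tag{4.4}
$$

Since $E(4\epsilon)-2E(2\epsilon)=-E(0)+4\epsilon^2E''(0)+O(\epsilon^3)$, Eqs. (3.5) and (3.6) are sufficient to expand it. The bracket for the pair $(a,3)$ becomes

$$
\begin{aligned}
2\epsilon\,(\lambda\,r_{a3}-c_{a3}n_{a3})+\epsilon^2\big[&\mathcal P_{a3}+(2\lambda^2+\pi^2-8\lambda L+4L^2)\,r_{a3}\\
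&+8(\lambda-L)\,\mathcal N_{a3}-4(\lambda-2L)\,c_{a3}n_{a3}\big],
\end{aligned}
\tag{4.5}
$$

where

$$
\mathcal P_{a3}=c_{a3}\int_0^{\beta_{a3}}d\sigma\,\big[2\ell^2+8\ell\,\rho\coth\rho+4\rho^2\big],\qquad
\ell=\ln\frac{\sinh(\beta_{a3}-\sigma)}{\sinh\beta_{a3}} .
\tag{4.6}
$$

In this integral $\sigma$ runs along the geodesic from $v_a$ to $v_3$, and $\rho$ is the distance from that point to $\eta$. Explicitly,

$$
\cosh\rho=\frac{\sinh(\beta_{a3}-\sigma)\,v_a\cdot\eta+\sinh\sigma\;v_3\cdot\eta}{\sinh\beta_{a3}} .
$$

The double pole has cancelled. The single poles of Eqs. (3.19) and (4.4) sum to

$$
-\frac{4\pi}\epsilon\sum_{\rm cyc}\big(c\,\Delta g+2\delta\,\Delta r\big).
\tag{4.7}
$$

Under $\beta\to\beta-i\pi$ one has $r\to r-i\pi c$ and $g\to g+\pi^2(1-c)+2\pi i\delta$. By Eq. (2.4), the last term of Eq. (4.3) is then exactly the opposite of Eq. (4.7). We have not used $\Gamma_1$ elsewhere, so this cancellation tests the calculation in general kinematics.

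### 4.2 Renormalised results

Adding the finite parts of Eqs. (3.19), (3.24) and (4.4) gives the renormalised tripole of three time-like lines:

$$
\boxed{\;F_{123}=4\pi\sum_{\rm cyc}\Big[f_C(1,2;3)+4\,r_{12}\,(\Delta g-2\Delta\mathcal N)\Big]\;}
\tag{4.8}
$$

with

$$
\boxed{\;\begin{aligned}
f_C(1,2;3)={}&4c\,L^2\,\Delta r+4L\,\big(2\delta\,\Delta r+c\,\Delta g-2c\,\Delta\mathcal N\big)\\
&+2\delta\,(\Delta g-4\Delta\mathcal N)+\big[c\,(2\lambda^2+\pi^2)-4\beta\lambda+4n_{12}\big]\Delta r\\
&+c\,\Delta(\mathcal P-4m)+8c\,\Psi+4\,\Omega .
\end{aligned}\;}
\tag{4.9}
$$

The functions $r,n,m,g$ and $\mathcal N$ are given in closed form by Eqs. (3.1) and (3.8). The one-fold integrals $\Psi$, $\Omega$ and $\mathcal P$ are defined in Eqs. (3.20), (3.21) and (4.6). Appendix B shows that they are Goncharov polylogarithms (GPLs) of weight three, with coefficients $1$ and $c_{ij}$.

With the dipoles of Ref. [3], Eq. (2.2) is now complete for any number of heavy partons. For four of them, as in $e^+e^-\to t\bar tb\bar b$, the tripole sum is $\mathcal T_{123}(F_{123}-F_{124}+F_{134}-F_{234})$.

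**Threshold and TMD soft functions.** The threshold function corresponds to $\eta=(1,\vec0)$. For the TMD function we continue along $\eta=(\cos\theta,-i\sin\theta\,\hat x_T)$ to $\theta=\pi/2$ and set $L=\ln[2e^{-\gamma_E}/(\mu x_T)]$, as in Ref. [3]. The integrands depend on $\eta$ only through $\rho^2$ and $\rho\coth\rho$. These are analytic in $\cosh\rho$ away from $(-\infty,-1]$, and $\operatorname{Re}\cosh\rho\ge0$ along the path. Equation (4.8) therefore also gives the TMD tripole of time-like lines, with its full azimuthal dependence.

**Light-like lines.** Coefficients taken from different calculations may differ by terms that vanish only through Eq. (2.3). For hadronic processes we therefore derive all tripoles from Eq. (4.8), taking $\eta$ time-like.

By Eq. (2.3) we may replace $v_3/\omega_3$ by $J_{3\eta}$ in Eq. (3.18) and in the commutators. In the rest frame of $\eta$, the transverse part of $J_{3\eta}$ grows at most like the inverse angle to line 3, uniformly in its mass. The coefficients of $\mathcal A_{12}$ have smooth massless limits [12]. Their explicit form bounds them, again uniformly, by powers of logarithms divided by $k_T$, the transverse momentum relative to the pair.

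For distinct directions these singularities are separated and uniformly integrable on the sphere. The massless limit therefore commutes with the angular integration, order by order in $\epsilon$. The additional collinear counterterms are proportional to the unit matrix. Hence the limit of $\sum\mathcal T_{ijl}F_{ijl}$ exists and is the tripole with outgoing light-like lines.

Now let two light-like lines $a,b$ be incoming. The time-like and space-like absorptive parts of Ref. [12] coincide when the incoming parton is massless. For two incoming partons the sign is reversed. Only $\mathcal A_{ab}$ therefore changes.

For $\beta\to\infty$, the endpoint terms of the integral in Eq. (3.15) cancel the tadpoles, and

$$
\mathcal C_{ab}\to-\frac{\Gamma(1-\epsilon)^2}{\epsilon\,\Gamma(1-2\epsilon)}\Big(\frac2{k_T}\Big)^{2\epsilon}J_{ab}.
\tag{4.10}
$$

This is the absorptive part of the massless current for two incoming partons [20]. Its coefficients, and those of $\mathcal C_{ab}$ before the limit, obey the same bound as above. Crossing thus adds $2\mathcal C_{ab}$ to $\mathcal A_{ab}$. It also adds $8\pi\,\mathbf T_a\cdot\mathbf T_b$ to $\Gamma_I$, up to the unit matrix, which is twice the corresponding counterterm. The tripole at a hadron collider is therefore the light-like limit of

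$$
\sum_{i<j<l}\mathcal T_{ijl}F_{ijl}+8\pi\sum_{l\ne a,b}\mathcal T_{abl}\,f_C(a,b;l).
\tag{4.11}
$$

The dipoles with light-like legs are available in Refs. [1, 4].

**Further checks.** Three more analytic tests probe the finite terms.

1. The $L$ dependence of Eq. (4.8) solves the tripole part of $d\tilde S/d\ln\mu=-\Gamma^\dagger\tilde S-\tilde S\Gamma$.

2. Let $v_3$ become light-like, so that $\beta_{p3}=z+z_p$ with $z\to\infty$. Then $\Delta(\mathcal P-4m)=-8(z_2-z_1)(z^2/2+z\,z_\eta)+O(1)$. This divergence cancels against $8\Psi$, and $f_C(1,2;3)$ is finite, as required.

3. Let lines 1 and 2 be light-like. Place $\eta$ and $v_3$ on their geodesic, with $v_3$ displaced by $y$ towards line 2. Direct integration of Eq. (4.10) at $L=0$ gives
$$
\begin{aligned}
f_C(1,2;3)-f_C(1,2;\eta)&=4\int_{-\infty}^\infty dx\,\big[\tanh(x-y)-\tanh x\big]\big[\zeta_2+\ln^2(2\cosh x)\big]\\
&=-(16+4\zeta_2)\,y+O(y^3).
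\end{aligned}
$$
The limit of Eq. (4.9) reproduces this slope.

## 5 Conclusions and outlook

We have computed the two-loop tripole of the fully differential soft function for three time-like Wilson lines in general kinematics. It removes the restriction to two heavy partons in the existing results. In particular, it supplies the missing two-loop soft term for threshold resummation and energy slicing in $t\bar tt\bar t$ and $t\bar tb\bar b$ production.

All checks reported here are analytic. We have not evaluated the result numerically, nor compared its light-like limits with the expressions of Refs. [4, 5]. Incoming massive partons and the rapidity-regulated TMD limit with light-like beams are not treated. Since the cuts (3.15) and (3.17) are exact in $\epsilon$, they can also provide the higher orders in $\epsilon$ that a three-loop renormalisation will need.

## A Comparison with the known one-loop current

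Set $T=t_0-t_\beta$, $\Sigma=t_0+t_\beta$ and $\phi=\phi_1-\phi_2$, and define $H$ by

$$
e^{\epsilon\gamma_E}\,\Gamma(1+\epsilon)\,(\omega_1\omega_2)^\epsilon\,\mathcal A_{12}=\frac HT\,J_{12}.
$$

Expanding Eqs. (3.15) and (3.17) gives $H=h_{-1}/\epsilon+h_0+\epsilon h_1+\dots$, with

$$
\begin{aligned}
h_{-1}={}&(2-c)\,T,\\
h_0={}&2\beta(T-c)+2c\,(\beta-\lambda)\,T+c\,\phi\,\Sigma,\\
h_1={}&(T-c)\big[\beta^2-\phi^2+2\mathrm{Li}_2(e^{-2\beta})+2\zeta_2-2Q\big]+T(\phi^2-3\zeta_2)\\
&+c\,T\big(4n_{12}-2\lambda^2-\tfrac12\phi^2-\tfrac12\zeta_2\big)+2c\,(\lambda-\beta)\,\phi\,\Sigma .
\end{aligned}
$$

Here $Q=\sum_\pm\big[\zeta_2-\mathrm{Li}_2(1-e^{-\beta\pm\phi})\big]$. It arises from $\int d\sigma\,[\phi_\sigma-\frac12(\phi_1+\phi_2)-\Lambda t_\sigma]$. This integral vanishes as $y\to\infty$, and its derivative with respect to $y$ is $\phi(1+T)-\beta\Sigma/2$.

The variables of Ref. [12] are

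$$
v=\tanh\beta,\qquad v_\pm=\frac{e^{\pm\beta}}{2\cosh\beta},\qquad \frac{\alpha_{i,j}}{v_+}=e^{-\beta\mp\phi},\qquad d_i=v\,t_0,\qquad d_j=-v\,t_\beta .
$$

With these substitutions, $(2\cosh\beta)^{-\epsilon}H/T$ equals $\sum_{n=-1}^1\epsilon^nI_{ij}^{(n)[TL]}$ of that reference, up to $O(\epsilon^2)$.

## B Reduction to Goncharov polylogarithms

We assume generic kinematics. Degenerate configurations follow by continuity.

Consider a geodesic with parameter $t$ and a point at distance $h$ from it, with foot at $t=0$. The distance $b(t)$ to that point obeys $\cosh b=\cosh h\cosh t$. With $X=e^{b+t}$,

$$
e^{b-t}=\frac{X\cosh h-1}{X-\cosh h}.
\tag{B.1}
$$

Hence $e^{2t}$, $e^{2b}$ and $b'$ are rational in $X$. Moreover $\coth b\,dt=d\xi$, where $\xi=\operatorname{artanh}b'$.

The integrand of $\mathcal P_{a3}/c_{a3}$ is therefore a sum of terms, each a product of two logarithms of rational functions and the $d\ln$ of a rational function. The same holds for $\Omega$, by the identity

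$$
\coth\sigma\coth b\,d\sigma=db+c_{13}\,d\ln\frac{\sinh\frac12(\sigma+b-\beta_{13})}{\sinh\frac12(\sigma+b+\beta_{13})}
$$

and its image under $1\leftrightarrow2$. Such integrals are GPLs of weight three.

The integrand of $\Psi$ contains two square roots, so we change the representation first. Replace $\eta$ by a point $w(t)$ that moves along the geodesic from $v_3$ to $\eta$. At $t=0$ one has $\Psi=\Delta m$. Define $h_w$ and $y_w$ by $u(\sigma)\cdot w=\cosh h_w\cosh(\sigma-y_w)$.

From $v_3=w\cosh t-\dot w\sinh t$ we get

$$
\partial_t\phi_w=\coth t-\frac{\omega_3}{\omega_w\sinh t},\qquad
\frac{u'\cdot v_3}{\sinh t}=\big(\coth t-\partial_t\ln\cosh h_w\big)\,u'\cdot w+\dot y_w\,u\cdot w .
$$

We insert these in $\Psi=\int d\sigma\,(u'\cdot v_3)\langle\phi_w/(\omega_\sigma\omega_3)\rangle$ and integrate over $\sigma$. With $G(w)=\frac12(\beta_{2w}^2-\beta_{1w}^2)$, the result is

$$
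\Psi=\Delta m+\int_{v_3}^{\eta}\Big\{\big[G(v_3)-G(w)\big]\,d\ln\sinh t+G(w)\,d\ln\cosh h_w-N(1,2;w)\,dy_w\Big\}.
\tag{B.2}
$$

Next write $N(1,2;w)=\int\beta_{\sigma w}\,d\xi$, where $\sinh\beta_{\sigma w}=\sinh h_w\cosh\xi$. Differentiating gives

$$
dN(1,2;w)=\beta_{2w}\,d\xi_2-\beta_{1w}\,d\xi_1+\beta\,d\ln\sinh h_w ,
\tag{B.3}
$$

where $\tanh\xi_a=u'\cdot w/\sinh\beta_{aw}$, with $u'$ taken at the endpoint $v_a$.

The quantities $e^{2y_w}$, $\cosh^2h_w$ and $\sinh^2t$ are rational in $e^{2t}$. Each term of Eqs. (B.2) and (B.3) contains at most one of $\beta_{1w}$ and $\beta_{2w}$. It is rationalised by the variable (B.1) associated with the geodesic $w(t)$ and the corresponding point $v_a$. Thus $\Psi$ is a sum of iterated integrals of $d\ln$ forms in one rational variable, of total weight three, that is, of GPLs.

## References

[1] Y. Li, S. Mantry and F. Petriello, arXiv:1105.5171.
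[2] Y. Li and H. X. Zhu, arXiv:1604.01404.
[3] Z. L. Liu and P. F. Monni, arXiv:2411.13466.
[4] Z. L. Liu and P. F. Monni, arXiv:2511.23280.
[5] R.-J. Fu, Z. L. Liu, D. Y. Shao and Y. X. Sun, arXiv:2612.35620.
[6] G. Wang, X. Xu, L. L. Yang and H. X. Zhu, arXiv:1804.05218.
[7] S. Devoto and J. Mazzitelli, arXiv:2509.17509.
[8] G. Bell, A. Broggio, S. Edelmann, M. A. Lim and R. Rahn, arXiv:2608.09621.
[9] P. Agarwal, K. Melnikov, I. Pedron and A. Pikelner, arXiv:2610.06040.
[10] A. Ferroglia, M. Neubert, B. D. Pecjak and L. L. Yang, arXiv:0908.3676.
[11] I. Bierenbaum, M. Czakon and A. Mitov, arXiv:1107.4384.
[12] M. Czakon and A. Mitov, arXiv:1804.02069.
[13] G. Bell, A. Broggio, S. Edelmann, A. Ferroglia and R. Rahn, arXiv:2612.49204.
[14] R. Ángeles-Martínez, J. R. Forshaw and M. H. Seymour, arXiv:1510.07998.
[15] Y.-T. Chien, M. D. Schwartz, D. Simmons-Duffin and I. W. Stewart, arXiv:1109.6010.
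[16] S. Catani and M. Grazzini, hep-ph/9908523; M. Czakon, arXiv:1101.0642.
[17] W. Beenakker and A. Denner, Nucl. Phys. B 338 (1990) 349.
[18] W. D. Goldberger and A. K. Ridgway, arXiv:1611.03493.
[19] T. Becher and M. Neubert, arXiv:0904.1021.
[20] S. Catani and M. Grazzini, hep-ph/0007142.
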